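\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\m}{\mathfrak{m}}

\title{Duals of $\Z_2\Z_4$-additive cyclic codes:\\
a short proof of the generator formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For odd $\beta$, a $\Z_2\Z_4$-additive cyclic code in
$\Z_2^\alpha\times\Z_4^\beta$ is described by two binary and two quaternary
polynomials. Borges, Fern\'andez-C\'ordoba and Ten-Valls expressed the four
polynomials of the dual code through those of the code. A short proof of
their theorem is given. Membership in the dual is reduced to the condition
that a sum of three binary fractions be a Laurent polynomial, and all four
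formulas are read from this condition. No codewords are counted, and neither
spanning sets nor the types of the codes are used.
\end{abstract}

\section{Introduction}

Let $\Z_2=\Z/2\Z$ and $\Z_4=\Z/4\Z$, and let $\alpha$ and $\beta$ be positive
integers. A \emph{$\Z_2\Z_4$-additive code} is a subgroup $\C$ of
$\Z_2^\alpha\times\Z_4^\beta$. Such codes go back to Delsarte's work on
association schemes \cite{Del}, and their duality was developed in
\cite{AddDual}.

A word is written $\mathbf{u}=(u\mid u')$, with its binary part first. To $\C$
we attach a binary code and a quaternary code,
\[
\C_0=\{u : (u\mid 0)\in\C\},\qquad
\C_Y=\{u' : (u\mid u')\in\C\text{ for some }u\}.
\]
A quaternary object that occurs in a binary formula is reduced modulo $2$. In
the other direction, if $w$ is binary, then $2w$ means twice any lift of $w$
to $\Z_4$. As in \cite{AddDual}, the \emph{dual code} $\C^\perp$ consists of
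the words orthogonal to all of $\C$ under
\[
\mathbf{u}\cdot\mathbf{v}
=2\sum_{j=0}^{\alpha-1}u_jv_j+\sum_{j=0}^{\beta-1}u'_jv'_j\in\Z_4 .
\]

In \cite{Abu}, Abualrub, Siap and Aydin introduced the cyclic codes of this
kind and found their generator polynomials. In \cite{BFT}, Borges,
Fern\'andez-C\'ordoba and Ten-Valls determined the generator polynomials of
the dual. Their proof first finds the degrees of these polynomials, using the
spanning sets of \cite{Abu} and the type of the dual code from \cite{AddDual}.
Three of the polynomials are then identified by testing against suitable
codewords and comparing degrees. The fourth is assembled from three further
orthogonality computations. For codes over a field, analogous formulas appear
in \cite{Double} and \cite{ABS}, and a method based on polynomial matrices is
given in \cite{Mat}. For $\Z_2\Z_4$-additive codes, we know of no earlier
proof that departs from the one in \cite{BFT}.

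Here we prove the same result, Theorem~\ref{main}, by solving the
orthogonality equations for an arbitrary word. Only the two given generators
of $\C$ are tested, and there is no division into cases. The proof takes two
textbook facts about $\Z_4[x]$ from the literature, stated as (H) and (Q)
below. Everything else is proved.

\section{$\Z_2\Z_4$-additive cyclic codes}

\subsection{Generator polynomials}

From here on $\beta$ is odd. Words are identified with the elements of
\[
R_{\alpha,\beta}=\Z_2[x]/(x^\alpha-1)\times\Z_4[x]/(x^\beta-1),
\]
on which $a\in\Z_4[x]$ acts by $a\star(u\mid u')=(au\mid au')$. Multiplication
by $x$ shifts both parts cyclically, and a code is \emph{cyclic} when it is a
$\Z_4[x]$-submodule. We use the following facts (see \cite{CS}, \cite{PQ},
\cite{Wan}).
\begin{itemize}
\item[(H)] Reduction modulo $2$ is a bijection from the monic divisors of
$x^\beta-1$ in $\Z_4[x]$ to its divisors in $\Z_2[x]$. The inverse map, the
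\emph{Hensel lift}, preserves divisibility.
\item[(Q)] Each ideal of $\Z_4[x]/(x^\beta-1)$ equals $\langle fh,2f\rangle$
for exactly one triple of monic polynomials with $fgh=x^\beta-1$. For every
such triple, $\langle fh,2f\rangle=\langle fh+2f\rangle$.
\end{itemize}
Since $x^\beta-1$ is squarefree over $\Z_2$, the polynomials $f,g,h$ are
pairwise coprime modulo $2$.

Let $b,\ell\in\Z_2[x]$, with $b$ a divisor of $x^\alpha-1$, and let $f,g,h$ be
as in (Q). Following \cite{Abu}, we call $b,\ell,f,h$ \emph{generator
polynomials} of $\C$ if
\begin{equation}\label{form}
\C=\langle(b\mid0),(\ell\mid fh+2f)\rangle
\quad\text{and}\quad b\text{ divides }\ell gh\text{ in }\Z_2[x].
\end{equation}
Only the class of $\ell$ modulo $b$ matters, and $\ell$ is usually taken to be
reduced modulo $b$. The first lemma tells how to recognize generator
polynomials. The same description underlies the algorithm of \cite{Comp}.

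\begin{lemma}\label{recognize}
Let $\C$ be a cyclic code. Then \eqref{form} holds if and only if
\[
\text{\rm(a) }\ \C_0=\langle b\rangle,\qquad
\text{\rm(b) }\ (\ell\mid fh+2f)\in\C,\qquad
\text{\rm(c) }\ \C_Y\subseteq\langle fh,2f\rangle .
\]
Moreover, $\C$ determines $b$, $f$, $h$ and the class of $\ell$ modulo $b$.
\end{lemma}

\begin{proof}
Assume (a)--(c). By (Q), subtracting a multiple of $(\ell\mid fh+2f)$ from any
codeword clears its quaternary part, and what is left is a multiple of
$(b\mid0)$. Also $gh\star(\ell\mid fh+2f)=(\ell gh\mid0)$, so $b$ divides
$\ell gh$.

Assume \eqref{form}. Only the inclusion $\C_0\subseteq\langle b\rangle$ needs
proof. If $a\star(\ell\mid fh+2f)$ has zero quaternary part, then
$2af\equiv0\pmod{x^\beta-1}$ by (Q). Hence $gh$ divides $a$ over $\Z_2$, and
$b$ divides $a\ell$.

Finally, $\C_0$ determines $b$, the ideal $\C_Y=\langle fh,2f\rangle$
determines $f$ and $h$, and two choices of $\ell$ in (b) differ by an element
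of $\C_0$.
\end{proof}

Fix a code $\C$ as in \eqref{form}, and define the binary polynomials
\[
\rho=\frac{\ell}{\gcd(b,\ell)},\qquad
s=\frac{\gcd(b,\ell g)}{\gcd(b,\ell)},\qquad
t=\frac{b}{\gcd(b,\ell g)} .
\]
These quotients, and their divisibility properties, are also used in
\cite{BFT}.

\begin{lemma}\label{st}
The fraction $\ell/b$ equals $\rho/(st)$ in lowest terms. Over $\Z_2$, the
polynomial $s$ divides $g$ and $t$ divides $h$.
\end{lemma}

\begin{proof}
The first claim holds because $st=b/\gcd(b,\ell)$. It gives
$s=\gcd(st,\rho g)=\gcd(st,g)$, so $s$ divides $g$ and $t$ is coprime to
$g/s$. By \eqref{form}, $st$ divides $\rho gh$, hence $gh$. Thus $t$ divides
$(g/s)h$, hence $h$.
\end{proof}

\subsection{The dual of a $\Z_2\Z_4$-additive cyclic code}

The shift permutes $\C$ and preserves the inner product, so $\C^\perp$ is
cyclic, as was shown in \cite{Abu}.

Write $a^*=x^{\deg(a)}a(x^{-1})$ for the reciprocal of $a$, with the convention
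$\deg(0)=0$. On binary polynomials this operation is multiplicative. It also
preserves coprimality, since for $a\neq0$ the roots of $a^*$ are the inverses
of the nonzero roots of $a$. On monic quaternary polynomials it is
multiplicative and commutes with reduction modulo $2$. In particular,
\begin{equation}\label{recip}
f^*g^*h^*=1-x^\beta\quad\text{in }\Z_4[x].
\end{equation}

A fraction whose denominator has constant term $1$ is expanded as a Laurent
series in increasing powers of $x$. We call a series \emph{finite} if it has
finitely many nonzero terms. For $a,c\in\Z_2[x]$ with $a(0)=1$ and any integer
$k$, the series $x^kc/a$ is finite exactly when $a$ divides $c$.

The next lemma is the orthogonality criterion of \cite{BFT}, rewritten by means
of the classical generating function of a periodic sequence
(see \cite[Chapter~8]{LN}).

\begin{lemma}\label{orth}
Let $\mathbf{u}=(u\mid u')$ and $\mathbf{v}=(v\mid v')$ be words, given by any
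polynomial representatives. Then $\mathbf{v}$ is orthogonal to every shift of
$\mathbf{u}$ if and only if the quaternary series
\begin{equation}\label{series}
2\,\frac{u(x^{-1})\,v(x)}{1-x^\alpha}+\frac{u'(x^{-1})\,v'(x)}{1-x^\beta}
\end{equation}
is finite.
\end{lemma}

\begin{proof}
A change of representatives adds a finite series to \eqref{series}, so we may
take them reduced. Then the coefficients of $v/(1-x^\alpha)$ and
$v'/(1-x^\beta)$ are those of $v$ and $v'$, repeated periodically. For
$i\geq0$, the coefficient of $x^i$ in \eqref{series} is therefore
\[
2\sum_ju_jv_{i+j}+\sum_ju'_jv'_{i+j}=(x^i\star\mathbf{u})\cdot\mathbf{v},
\]
with subscripts taken modulo $\alpha$ and $\beta$. This is periodic in $i$, so
it vanishes for all large $i$ if and only if it vanishes for all $i\geq0$.
\end{proof}

Applied to the two generators of $\C$, the lemma describes the whole dual code.

\begin{proposition}\label{dual}
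Every word of $\C^\perp$ has the form
\begin{equation}\label{word}
\Bigl(\frac{x^\alpha-1}{b^*}\,\lambda\Bigm| g^*q_1+2q_2\Bigr),
\qquad\lambda\in\Z_2[x],\quad q_1,q_2\in\Z_4[x].
\end{equation}
For any such $\lambda,q_1,q_2$, the word \eqref{word} lies in $\C^\perp$ if and
only if the binary series
\begin{equation}\label{key}
x^{-\deg(\ell)}\,\frac{\lambda\rho^*}{s^*t^*}
+x^{-\deg(f)}\,\frac{q_1}{h^*}
+x^{-\deg(fh)}\,\frac{q_2}{g^*}
\end{equation}
is finite.
\end{proposition}

\begin{proof}
By Lemma~\ref{orth}, a word $(v\mid v')$ is orthogonal to the shifts of
$(b\mid0)$ exactly when $x^\alpha-1$ divides $b^*v$, that is, when
$v=\lambda(x^\alpha-1)/b^*$ for some $\lambda$. Take such a $v$, and let
$\mathbf{u}=(\ell\mid fh+2f)$. By \eqref{recip} and the equality
$\ell^*/b^*=\rho^*/(s^*t^*)$, the series \eqref{series} becomes
\begin{equation}\label{second}
2x^{-\deg(\ell)}\,\frac{\lambda\rho^*}{s^*t^*}
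+2x^{-\deg(f)}\,\frac{v'}{g^*h^*}
+x^{-\deg(fh)}\,\frac{v'}{g^*}.
\end{equation}
If \eqref{second} is finite, then reducing it modulo $2$ shows that $g^*$
divides $v'$ over $\Z_2$, so that $v'=g^*q_1+2q_2$. For every $v'$ of this
form, \eqref{second} equals twice \eqref{key} plus the finite series
$x^{-\deg(fh)}q_1$.
\end{proof}

The theorem of \cite{BFT} now follows by reading \eqref{key} once for each
condition of Lemma~\ref{recognize}.

\begin{theorem}\label{main}
Let $\C=\langle(b\mid0),(\ell\mid fh+2f)\rangle$ be a $\Z_2\Z_4$-additive
cyclic code with generator polynomials $b,\ell,f,h$, where $fgh=x^\beta-1$. Put
$\m=\operatorname{lcm}(\alpha,\beta)$ and $\rho=\ell/\gcd(b,\ell)$. Then
\[
\C^\perp=\langle(\bar b\mid0),(\bar\ell\mid\bar f\bar h+2\bar f)\rangle,
\]
with the following generator polynomials.
\begin{enumerate}
\item $\displaystyle\bar b=\frac{x^\alpha-1}{\gcd(b,\ell)^*}\in\Z_2[x]$.
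\item $\bar f\bar h$ is the Hensel lift of
$\displaystyle\frac{(x^\beta-1)\gcd(b,\ell g)^*}{f^*b^*}\in\Z_2[x]$.
\item $\bar f$ is the Hensel lift of
$\displaystyle\frac{(x^\beta-1)\gcd(b,\ell)^*}{f^*h^*\gcd(b,\ell g)^*}
\in\Z_2[x]$.
\item $\displaystyle\bar\ell=\frac{x^\alpha-1}{b^*}\left(
\frac{\gcd(b,\ell g)^*}{\gcd(b,\ell)^*}\,x^{\m-\deg(f)}\mu_1
+\frac{b^*}{\gcd(b,\ell g)^*}\,x^{\m-\deg(fh)}\mu_2\right)\in\Z_2[x]$, where
\[
\mu_1=x^{\deg(\ell)}(\rho^*)^{-1}\bmod\frac{b^*}{\gcd(b,\ell g)^*},
\qquad
\mu_2=x^{\deg(\ell)}(\rho^*)^{-1}\bmod\frac{b^*}{\gcd(b,\ell)^*}.
\]
\end{enumerate}
These are the only generator polynomials of $\C^\perp$, except that a multiple
of $\bar b$ may be added to $\bar\ell$.
\end{theorem}

\begin{proof}
By \eqref{recip}, the binary polynomials in items 2 and 3 are $g^*h^*/t^*$ and
$g^*/s^*$. By Lemma~\ref{st}, each term of the sequence
\[
g^*/s^*,\qquad g^*,\qquad g^*h^*/t^*,\qquad x^\beta-1
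\]
is a polynomial dividing the next. By (H), the same holds for their Hensel
lifts, the second of which is $\pm g^*$. So items 2 and 3 define monic
polynomials $\bar f$ and $\bar h$ whose product divides $x^\beta-1$. Moreover,
$\bar f$ divides $g^*$ in $\Z_4[x]$, and $\bar f\bar h=g^*\eta$ for some
$\eta\in\Z_4[x]$ that reduces to $h^*/t^*$. Since $\rho^*$ is coprime to
$s^*t^*$, the inverses in item 4 exist. It remains to check the conditions of
Lemma~\ref{recognize} for $\C^\perp$.

\smallskip
(a) Put $q_1=q_2=0$. Then \eqref{key} is finite exactly when $s^*t^*$ divides
$\lambda$. Hence $(\C^\perp)_0$ is generated by
$s^*t^*(x^\alpha-1)/b^*=\bar b$.

\smallskip
(b) Put $q_1=\eta$ and $q_2=\bar f$, so that the quaternary part of
\eqref{word} is $\bar f\bar h+2\bar f$. Over $\Z_2$ we have $q_1/h^*=1/t^*$ and
$q_2/g^*=1/s^*$. Thus \eqref{key} is finite exactly when
\begin{equation}\label{lambda}
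\lambda\rho^*\equiv
x^{\deg(\ell)}\bigl(s^*x^{-\deg(f)}+t^*x^{-\deg(fh)}\bigr)\pmod{s^*t^*}.
\end{equation}
Modulo $s^*t^*$, which divides $x^\beta-1$, we have
\[
x^{\m}\equiv1,\qquad
s^*\mu_1\rho^*\equiv s^*x^{\deg(\ell)},\qquad
\mu_2\rho^*\equiv x^{\deg(\ell)}.
\]
So $\lambda=s^*x^{\m-\deg(f)}\mu_1+t^*x^{\m-\deg(fh)}\mu_2$ solves
\eqref{lambda}, which says that
$(\bar\ell\mid\bar f\bar h+2\bar f)\in\C^\perp$.

\smallskip
(c) Let \eqref{word} be any word of $\C^\perp$, and multiply the finite series
\eqref{key} by $g^*t^*$. As $s^*$ divides $g^*$, the first and third terms
become finite, and hence so does the second. Thus $h^*$ divides $g^*t^*q_1$
over $\Z_2$. Since $g^*$ and $h^*$ are coprime, $h^*/t^*$ divides $q_1$.
Multiplying instead by $h^*s^*$ shows in the same way that $g^*/s^*$ divides
$q_2$. In $\Z_4[x]$ this means that $q_1\in\langle\eta,2\rangle$ and
$q_2\in\langle\bar f,2\rangle$, so
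\[
g^*q_1+2q_2\in\langle g^*\eta,\,2g^*,\,2\bar f\rangle
=\langle\bar f\bar h,\,2\bar f\rangle .\qedhere
\]
\end{proof}

The expression in item 4 need not have degree less than $\deg(\bar b)$. When
$\bar\ell$ is required to be reduced, as it is in \cite{BFT}, one takes the
remainder modulo $\bar b$. The case $\ell=0$ is included in the proof: there
$s=t=1$, congruences modulo $s^*t^*$ hold trivially, and the remainder is $0$.

The degree formulas from which the proof in \cite{BFT} starts are now
consequences. With $\bar f\bar g\bar h=x^\beta-1$, they read
\begin{align*}
\deg(\bar b)&=\alpha-\deg(\gcd(b,\ell)), &
\deg(\bar f)&=\deg(g)-\deg(s),\\
\deg(\bar h)&=\deg(h)+\deg(s)-\deg(t), &
\deg(\bar g)&=\deg(f)+\deg(t).
\end{align*}

\section{Examples}

Take $\alpha=\beta=3$ and $\C=\langle(1\mid x^2+x+3)\rangle$. Here $b=x^3-1$,
$\ell=f=1$, $h=x^2+x+1$ and $g=x-1$, so that $\rho=1$, $s=x+1$ and
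$t=x^2+x+1$. Theorem~\ref{main} gives $\bar b=x^3-1$, $\bar f=1$,
$\bar h=x-1$ and
\[
\bar\ell=(x+1)x^3+(x^2+x+1)x=x^4+x^2+x\equiv x^2\pmod{\bar b}.
\]
Hence $\C^\perp=\langle(x^2\mid x+1)\rangle$. As a check, $(001\mid110)$ is
orthogonal to the three shifts $(100\mid311)$, $(010\mid131)$ and
$(001\mid113)$ of the generator of $\C$.

\bigskip
For an example in which $\rho$, $s$ and $t$ are all nonconstant, we take a
self-dual code listed in \cite{BFT}. It has $\alpha=14$, $\beta=7$, $f=1$ and
$h=x^4+2x^3+3x^2+x+1$. With $p=x^3+x+1\in\Z_2[x]$, its binary generator
polynomials are
\[
b=(x+1)p^2p^*,\qquad\ell=(x+1)(x^2+x+1)p .
\]
Modulo $2$ we have $g=p$ and $h=(x+1)p^*$. Therefore $\rho=x^2+x+1$, $s=p$ and
$t=p^*$, and items 1--3 give $\bar b=b$, $\bar f=1$ and $\bar h=h$. The
congruence \eqref{lambda} becomes
\[
\lambda\rho^*\equiv x^6p^*+x^2p\equiv x^4+x^2+1=\rho\rho^*\pmod{pp^*}.
\]
So $\lambda=\rho$ is a solution. Since $(x^{14}-1)/b^*=(x+1)p$, the reduced
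value of $\bar\ell$ is $\ell$, which confirms that $\C^\perp=\C$.

\end{document}
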